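\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\LL{\mathbb{L}}
\def\eps{\varepsilon}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{A Short Proof of the Coalescence Estimates for Geodesics\\ in Exponential Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider last passage percolation on $\Z^2$ with i.i.d.\ exponential weights, and two geodesics in the direction $(1,1)$ started about $k^{2/3}$ apart. Basu, Sarkar and Sly showed that the probability that they have not met within distance $Rk$ is of order $R^{-2/3}$ for semi-infinite geodesics, and is $O(R^{-c})$ for geodesics to a common distant point. We give a short proof of both theorems, with $c=2/3$. The only input is the standard description of Busemann functions. The main step bounds the probability that two neighbouring geodesics stay apart for $2n$ steps by a small fraction of the same probability for $n$ steps, plus $Cn^{-2/3}$. It rests on the fact that a sum of $h$ exponential variables has density $O(h^{-1/2})$.
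\end{abstract}

\tableofcontents

\section{Introduction}

In a planar growth model of the Kardar--Parisi--Zhang class \cite{KPZ86}, a geodesic of length $n$ is expected to wander by about $n^{2/3}$. Two geodesics that start $k^{2/3}$ apart and head the same way should therefore merge after about $k$ steps. The qualitative theory of coalescence goes back to Newman \cite{New95} in first passage percolation, and was carried over to exponential last passage percolation by Ferrari and Pimentel \cite{FP05} and Coupier \cite{C11}. In that model Pimentel \cite{Pim16} showed that merging rarely happens much before $k$ steps. Basu, Sarkar and Sly \cite{BSS19} showed that it rarely happens much later, and found the exact order of the tail for semi-infinite geodesics.

The difficult part of their work is the upper bound on this tail. The proofs known to us that reach the exact order \cite{BSS19,Zha20} use the theorem of Basu, Hoffman and Sly \cite{BHS22} that an $n\times n^{2/3}$ rectangle is rarely crossed by many disjoint geodesics. That theorem in turn needs moderate deviation bounds from integrable probability, uniform control of passage times between segments, an estimate for paths in thin strips, and the BK inequality. Sepp\"al\"ainen and Shen \cite{SS20} gave a proof within the stationary model, using Pimentel's duality and random walk estimates for exit points, but it loses a logarithmic factor. Here we obtain the exact order from the stationary model by a first moment recursion, with no duality and no estimate on disjoint geodesics.

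\subsection{Model definition and main results}

Let $\{\xi_v\}_{v\in\Z^2}$ be i.i.d.\ $\Exp(1)$ weights, where $\Exp(\lambda)$ has rate $\lambda$. For $u\preceq v$ in the coordinatewise order, $T_{u,v}$ is the largest total weight of an up/right path from $u$ to $v$, both endpoints included. The almost surely unique maximising path is the geodesic $\Gamma_{u,v}$. (In \cite{BSS19} the last weight is left out, which does not affect geodesics.)

\subsubsection{Coalescence of finite geodesics}

Let $v_1=(0,0)$, $v_2=(0,\lfloor k^{2/3}\rfloor)$ and $\mathbf n=(n,n)$. Let $v_*=(v_{*,1},v_{*,2})$ be the first common vertex of $\Gamma_{v_1,\mathbf n}$ and $\Gamma_{v_2,\mathbf n}$. It is also a leftmost one.

\begin{maintheorem}\label{t:finite}
There is a constant $C$ such that for all $k>0$ and $R\ge 2$,
\[
\limsup_{n\to\infty}\P(v_{*,1}>Rk)\le\limsup_{n\to\infty}\P(|v_*|_1>Rk)\le CR^{-2/3}.
\]
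\end{maintheorem}

This is \cite[Theorem 1]{BSS19} with the unspecified exponent there replaced by $2/3$. That exponent was first obtained by L.~Zhang \cite{Zha20}, whose bound is moreover uniform in $n>4Rk$. We do not consider uniformity in $n$.

\subsubsection{Semi-infinite geodesics}

Almost surely each $v\in\Z^2$ is the start of a unique semi-infinite geodesic $\Gamma_v$ in the direction $(1,1)$, and any two of these coalesce \cite{FP05,C11}. If $(x,y)$ is the first common vertex of $\Gamma_v$ and $\Gamma_{v'}$, put $d(v,v')=x+y$. Let $v_3=(-\lfloor k^{2/3}\rfloor,\lfloor k^{2/3}\rfloor)$ and $v_4=-v_3$. We take $k\ge1$, so that these points are distinct. The next statement is \cite[Theorem 2]{BSS19}.

\begin{maintheorem}\label{t:infinite}
There are constants $C_1,C_2>0$ such that for all $k\ge1$ and $R\ge 2$,
\[
C_1R^{-2/3}\le\P(d(v_3,v_4)>Rk)\le C_2R^{-2/3}.
\]
\end{maintheorem}

For the scaling limit of the model, the directed landscape, the corresponding tail has recently been shown to be asymptotic to a constant times $R^{-2/3}$ \cite{GQX26,Zha26}.

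\subsection{Input from the stationary model}

For $\rho\in(0,1)$ let
\[
\mu(\rho)=\frac{\rho^2}{\rho^2+(1-\rho)^2}.
\]
One checks that $0\le\mu'\le2$ and that $\mu(\frac12+\eps)\ge\frac12+\eps$ for $0\le\eps<\frac12$. Write $w\to\infty_\rho$ if $|w|_1\to\infty$ and $w/|w|_1\to(\mu(\rho),1-\mu(\rho))$. Our proofs use only the following standard result. It is stated in \cite[Section 3.2]{Sep20} and proved from Burke's property in \cite{Sep18}; see also \cite{CP12}.

\begin{theorem}[\cite{Sep18,Sep20}]\label{t:bus}
Fix $\rho\in(0,1)$.
\begin{enumerate}
\item[(i)] Almost surely, $B^\rho(u,v)=\lim_{w\to\infty_\rho}(T_{u,w}-T_{v,w})$ exists for all $u,v\in\Z^2$.
\item[(ii)] The edge variables $I^\rho_v=B^\rho(v,v+e_1)$ and $J^\rho_v=B^\rho(v,v+e_2)$ have laws $\Exp(\rho)$ and $\Exp(1-\rho)$. For any bi-infinite down/right path, the variables on its edges and the weights $\xi_v$ strictly on its lower left side are all mutually independent.
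\item[(iii)] If $\rho<\rho'<1$, then almost surely $I^\rho_v\ge I^{\rho'}_v$ and $J^\rho_v\le J^{\rho'}_v$ for all $v$.
\end{enumerate}
\end{theorem}

We record some immediate consequences. The function $B^\rho$ is additive, and $T_{v,w}=\xi_v+\max(T_{v+e_1,w},T_{v+e_2,w})$ gives $\xi_v=\min(I^\rho_v,J^\rho_v)$. Let $\Gamma^\rho_u$ be the path from $u$ that leaves each vertex $v$ by $e_1$ if $I^\rho_v<J^\rho_v$ and by $e_2$ if $J^\rho_v<I^\rho_v$. By (ii) there are almost surely no ties. By (i), any fixed initial segment of $\Gamma_{u,w}$ eventually agrees with $\Gamma^\rho_u$ as $w\to\infty_\rho$. In particular $\Gamma_u=\Gamma_u^{1/2}$. Summing $\xi_v=\min(I^\rho_v,J^\rho_v)$ along paths shows that for $u\preceq v$,
\begin{equation}\label{e:TB}
T_{u,v}\le B^\rho(u,v)+\xi_v,\qquad\text{with equality if }v\in\Gamma^\rho_u .
\end{equation}
Finally, two paths $\Gamma^\rho_u,\Gamma^\rho_{v}$ stay together once they meet, so they never change their left-to-right order.

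\subsection{Outline of the proof}

Let $u_i=(i,-i)$ and
\[
p_t=\P(d(u_0,u_1)>t).
\]
Following \cite{BSS19}, call $i\in\Z$ a \emph{$t$-boundary point} if $d(u_i,u_{i+1})>t$. Each $i$ is one with probability $p_t$. Both upper bounds reduce to $p_t\le Ct^{-2/3}$, which we get by iterating
\[
p_{2n}\le\tfrac18\,p_n+Cn^{-2/3}.
\]

To see why this holds, start geodesics from the line $x+y=-n$ and mark the points where they cross $x+y=0$. Two neighbours stay apart for $2n$ steps only if the gap between their marks contains an $n$-boundary point. Gaps longer than a small multiple of $n^{2/3}$ have density $O(n^{-2/3})$ simply because they are disjoint. This gives the second term. A short gap forces a near-tie between two close maximisers of $f+S$, where $f$ depends on the weights above $x+y=0$ and $S$ is a random walk built from the remaining weights. Such a near-tie at a given place is unlikely \emph{whatever $f$ is}. Since the boundary points are also determined by the weights above the line, only a small fraction of them lie in short gaps. This gives the first term.

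Several ingredients are borrowed. The reduction to boundary points and the proof of the lower bound are from \cite[Section 6]{BSS19}. The passage from semi-infinite to finite geodesics appears, in a quantitative form, in \cite{BBS21}. The estimate in Section \ref{s:reg} and its proof are due to Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20}, building on an identity of Rains \cite{Rai00}. Comparison of a passage time profile with two random walks by path crossing goes back to Cator and Pimentel \cite{CP15}, and is used to locate geodesics in \cite{BBS20,SS20}. Ruling out a near-tie by exposing all but one summand is the principle behind the isolation lemma \cite{MVV87}. What is new, as far as we know, is the recursion for $p_n$ and its derivation from a near-tie bound that is uniform in $f$.

\subsection{Notations}

We write $e_1=(1,0)$, $e_2=(0,1)$, $\mathbf 0=(0,0)$, $\ii{a,b}=[a,b]\cap\Z$ and $\LL_t=\{(x,y)\in\Z^2:x+y=t\}$. Points of $\LL_t$ are ordered from left to right by their first coordinate. The letter $C$ denotes an absolute constant whose value may vary.

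\subsection{Organisation of the paper}

Section \ref{s:reg} bounds the transversal fluctuation of $\Gamma^\rho_{\mathbf 0}$. It takes the place of the estimate for finite geodesics in \cite[Theorem 3]{BSS19}, which we neither use nor reprove. Section \ref{s:coal} states the recursion as Proposition \ref{p:key} and deduces both theorems from it. Section \ref{s:events} sets up the comparison with random walks, and Section \ref{s:ties} proves the near-tie bound and the proposition.

\section{A path regularity estimate}\label{s:reg}

Let $X_n^\rho$ be the first coordinate of the point where $\Gamma^\rho_{\mathbf 0}$ meets $\LL_n$. We include the argument of \cite{EJS20} so that nothing beyond Theorem \ref{t:bus} is assumed.

\begin{lemma}\label{l:tf}
For all $\rho\in(0,1)$, integers $n\ge1$ and $r>0$,
\[
\P\big(|X^\rho_n-n\mu(\rho)|\ge rn^{2/3}+1\big)\le2e^{-r^3/32}.
\]
\end{lemma}

\begin{proof}
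Reflection in the diagonal exchanges $\rho$ with $1-\rho$ and the two tails. So with $y=rn^{2/3}$ and $a=\lceil n\mu(\rho)+y\rceil$ it suffices to show $\P(X_n^\rho>a)\le e^{-r^3/32}$. We may assume that $b=n-a\ge1$. For $s,t\in(0,1)$ define
\[
H(s)=\max_{0\le i<a}\Big\{T_{\mathbf 0,(i,b-1)}+\frac\rho s\sum_{l=i}^{a-1}I^\rho_{(l,b)}\Big\},\qquad
V(t)=\max_{0\le j<b}\Big\{T_{\mathbf 0,(a-1,j)}+\frac{1-\rho}{1-t}\sum_{l=j}^{b-1}J^\rho_{(a,l)}\Big\},
\]
and $Z(s,t)=\max(H(s),V(t))$. By Theorem \ref{t:bus}(ii), $Z(s,t)$ is the passage time from $\mathbf 0$ to $(a,b)$ in a box with independent weights, which are $\Exp(s)$ on the top edges, $\Exp(1-t)$ on the right edges and $\Exp(1)$ on the vertices off these two sides. As in \eqref{e:TB}, for $s=t=\rho$ every path has weight at most $B^\rho(\mathbf 0,(a,b))$, with equality for the path that follows $\Gamma^\rho_{\mathbf 0}$ until it hits the top or the right side. If $X_n^\rho>a$, it hits the right side first. Hence
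\begin{equation}\label{e:box}
Z(\rho,\rho)=B^\rho(\mathbf 0,(a,b)),\qquad\{X_n^\rho>a\}\subseteq\{V(\rho)\ge H(\rho)\}.
\end{equation}

The density of the $a$ top weights under rate $s$, relative to rate $t$, is $(s/t)^ae^{-(s-t)\Sigma}$, where $\Sigma$ is their sum. By \eqref{e:box} with $t$ in place of $\rho$, under rate $t$ the variable $Z(t,t)-\Sigma$ has the law of $B^t(\mathbf 0,(0,b))$, a sum of $b$ independent $\Exp(1-t)$ variables. This gives Rains' identity
\begin{equation}\label{e:rains}
\E e^{(s-t)Z(s,t)}=\Big(\frac st\Big)^a\Big(\frac{1-t}{1-s}\Big)^b=e^{\phi(s)-\phi(t)},\qquad\phi(s)=a\log s-b\log(1-s).
\end{equation}

Take $\theta=y/(8n)$ and $t=\rho+\theta$. Since $y\le n(1-\mu(\rho))\le2n(1-\rho)$, we have $t+\theta<1$. For $s\in[t-\theta,t+\theta]$ we have $a-n\mu(s)\ge y-4n\theta=y/2$, and so
\[
\phi''(s)=-\big(s^{-2}+(1-s)^{-2}\big)\big(a-n\mu(s)\big)\le-4y .
\]
The function $H$ is decreasing and $V$ is increasing. On $\{V(\rho)\ge H(\rho)\}$ we therefore have $Z(t+\theta,t)=V(t)=Z(t-\theta,t)$. By \eqref{e:box}, the Cauchy--Schwarz inequality and \eqref{e:rains},
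\[
\P(X_n^\rho>a)\le\E\big[e^{\frac\theta2Z(t+\theta,t)}e^{-\frac\theta2Z(t-\theta,t)}\big]
\le e^{\frac12(\phi(t+\theta)+\phi(t-\theta)-2\phi(t))}\le e^{-2y\theta^2}=e^{-r^3/32}.\qedhere
\]
\end{proof}

\section{Coalescence of finite and semi-infinite geodesics}\label{s:coal}

Both theorems follow from the next proposition. We restrict to powers of $8$ only to make $n/2$ and $n^{2/3}$ integers.

\begin{proposition}\label{p:key}
For all $n\in\{8,8^2,8^3,\dots\}$ we have $p_{2n}\le\frac18p_n+Cn^{-2/3}$.
\end{proposition}

Assume this for now. Since $p_t$ is nonincreasing in $t$, the numbers $\alpha_j=4^jp_{8^j}$ satisfy $\alpha_{j+1}\le\frac12\alpha_j+4C$ for $j\ge1$. They are therefore bounded, and using monotonicity again we get
\begin{equation}\label{e:p}
p_t\le Ct^{-2/3}\qquad\text{for all }t\ge1 .
\end{equation}
In the two proofs below, $h=\lfloor k^{2/3}\rfloor$.

\begin{proof}[Proof of Theorem \ref{t:infinite}]
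If $d(v_3,v_4)>Rk$, then $\ii{-h,h-1}$ contains an $Rk$-boundary point. By \eqref{e:p} this has probability at most $2hp_{Rk}\le CR^{-2/3}$.

For the lower bound let $n=\lceil Rk\rceil$ and $q=\lceil6n^{2/3}/h\rceil\le CR^{2/3}$. As $2qh\ge12n^{2/3}$, Lemma \ref{l:tf} with $r=5$ shows that $\Gamma_{u_0}$ and $\Gamma_{u_{2qh}}$ meet $\LL_n$ at different points with probability at least $1-4e^{-125/32}>\frac12$. In that case $d(u_{2jh},u_{2(j+1)h})>Rk$ for some $j\in\ii{0,q-1}$. Translation invariance gives $q\,\P(d(v_3,v_4)>Rk)\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
If $k<1$ then $v_*=\mathbf 0$, so let $k\ge1$. Any fixed initial segments of $\Gamma_{v_1,\mathbf n}$ and $\Gamma_{v_2,\mathbf n}$ eventually agree with $\Gamma_{v_1}$ and $\Gamma_{v_2}$. By Fatou's lemma,
\[
\limsup_{n\to\infty}\P(|v_*|_1>Rk)\le\P(d(v_1,v_2)>Rk).
\]
The path $\Gamma_{v_1}$ meets $\LL_h$ between $v_2=(0,h)$ and $(h,0)$. So if $d(v_1,v_2)>Rk$, then $d(v,v')>Rk$ for one of the $h$ pairs of neighbours $v,v'$ on this segment. Since $h\le k\le Rk/2$, this has probability at most $hp_{Rk-h}\le hp_{Rk/2}\le CR^{-2/3}$. Finally, $v_{*,1}\le|v_*|_1$.
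\end{proof}

\section{Favourable events}\label{s:events}

In this section we show that, on a likely event, the points where geodesics cross $\LL_0$ are one-sided maximisers of a random walk plus an independent function.

\subsection{Profiles on the middle line}

Let $\mathcal F$ be the $\sigma$-field generated by the weights strictly above $\LL_0$. Neither the path $\Gamma_{u_i,w}$ nor the number $T_{u_i,w}-\xi_{u_i}$ depends on $\xi_{u_i}$. Hence the set of $n$-boundary points and the function
\[
f(i)=B^{1/2}(u_i,u_0)-\xi_{u_i}+\xi_{u_0},\qquad i\in\Z,
\]
are $\mathcal F$-measurable.

Applying Theorem \ref{t:bus} to the reflected weights $\{\xi_{-v}\}$ gives the limits
\[
\widehat B^\rho(u,v)=\lim_{w\to\infty_\rho}(T_{-w,u}-T_{-w,v})
\]
and down/left paths $\widehat\Gamma^\rho_u$. For these, \eqref{e:TB} says that for $v\preceq u$,
\begin{equation}\label{e:TBhat}
T_{v,u}\le\widehat B^\rho(u,v)+\xi_v,\qquad\text{with equality if }v\in\widehat\Gamma^\rho_u .
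\end{equation}
Given $\eps\in(0,\frac14]$, put
\[
S^-(i)=\widehat B^{1/2+\eps}(u_i,u_0),\qquad S^+(i)=\widehat B^{1/2-\eps}(u_i,u_0),\qquad\Delta=S^+-S^- .
\]
The pair $(S^-,S^+)$ is a function of the weights on or below $\LL_0$, so it is independent of $\mathcal F$. Since $u_{i+1}-e_1=u_i-e_2$, the steps of these processes are
\[
\widehat B^\rho(u_{i+1},u_{i+1}-e_1)-\widehat B^\rho(u_i,u_i-e_2),\qquad\rho=\tfrac12\pm\eps .
\]
By Theorem \ref{t:bus}(ii), each of $S^-$ and $S^+$ is a two-sided random walk, whose steps are differences of independent $\Exp(\rho)$ and $\Exp(1-\rho)$ variables. By Theorem \ref{t:bus}(iii),
\begin{equation}\label{e:Delta}
\Delta\text{ is nondecreasing},\qquad\E[\Delta(i+1)-\Delta(i)]=\frac{4\eps}{\frac14-\eps^2}\le22\eps .
\end{equation}
We need nothing else about the joint law of the two walks.

Let $g:\Z\to\R$ and let $K\subset\Z$ be a finite interval. Call $x\in K$ a \emph{candidate} for $(g,K,\eps)$ if for all $z\in K$,
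\begin{equation}\label{e:cand}
(g+S^-)(z)\le(g+S^-)(x)\ \text{ when }z>x,\qquad(g+S^+)(z)\le(g+S^+)(x)\ \text{ when }z<x .
\end{equation}

\subsection{The crossing condition}\label{s:cross}

Fix $n$ as in Proposition \ref{p:key}, and let $m=n^{2/3}$ and $r_0=\lfloor n^{1/3}/16\rfloor$. Let $w_j=u_j-(\frac n2,\frac n2)\in\LL_{-n}$, and let $u_{z_j}$ be the point where $\Gamma_{w_j}$ meets $\LL_0$. The sequence $z_j$ is nondecreasing. For $r\in\ii{1,r_0}$ put
\[
K_r=\ii{-2rm,2rm},\qquad\eps_r=4rn^{-1/3}\le\tfrac14,
\]
and let $G_r$ be the event that the following hold.
\begin{enumerate}
\item[(a)] $z_{-m}\ge-2rm$ and $z_m\le2rm$.
\item[(b)] $\widehat\Gamma^{1/2+\eps_r}_{u_{2rm}}$ meets $\LL_{-n}$ weakly to the left of $w_{-m}$, and $\widehat\Gamma^{1/2-\eps_r}_{u_{-2rm}}$ meets $\LL_{-n}$ weakly to the right of $w_m$.
\end{enumerate}

\begin{lemma}\label{l:cross}
We have $\P(G_r^c)\le8e^{-r^3/32}$. On $G_r$, every $z_j$ with $|j|\le m$ is a candidate for $(f,K_r,\eps_r)$.
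\end{lemma}

\begin{proof}
The variable $z_m$ has the law of $m-\frac n2+X^{1/2}_n$, and it exceeds $2rm$ only if $X^{1/2}_n\ge\frac n2+rm+1$. Let $\rho=\frac12+\eps_r$, so that $n\mu(\rho)\ge\frac n2+4rm$. The first path in (b) meets $\LL_{-n}$ at a point $w_j$ whose index has the law of $2rm+\frac n2-X_n^\rho$. This index exceeds $-m$ only if $X^\rho_n\le n\mu(\rho)-rm-1$. The other two requirements are symmetric, so Lemma \ref{l:tf} gives the probability bound.

Assume $G_r$, and let $x=z_j$ with $|j|\le m$. Then $x\in K_r$ by (a). Let $z\in K_r$ with $z>x$. On $\LL_0$ the path $\widehat\Gamma^\rho_{u_z}$ is to the right of $\Gamma_{w_j}$. On $\LL_{-n}$ it is weakly to the left, by (b) and the ordering of the paths $\widehat\Gamma^\rho$. So the two paths share a vertex $v$ between these lines. Then $v\in\widehat\Gamma^\rho_{u_z}$ and $u_x\in\Gamma_v$, and \eqref{e:TBhat} and \eqref{e:TB} give, respectively,
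\[
S^-(z)-S^-(x)\le T_{v,u_z}-T_{v,u_x}\le f(x)-f(z).
\]
This is the first condition in \eqref{e:cand}. For $z<x$ the same argument with $\widehat\Gamma^{1/2-\eps_r}_{u_z}$ gives the second.
\end{proof}

\section{Forcing geodesics to merge by excluding near-ties}\label{s:ties}

For real $\ell>0$, say that $i\in\Z$ is \emph{$\ell$-contested} for $(g,K,\eps)$ if there are candidates $x,y$ with $x\le i<y$ and $y-x\le\ell$. The point of the next lemma is that the bound does not depend on $g$.

\begin{lemma}\label{l:tie}
For every deterministic $g:\Z\to\R$, finite interval $K$, $\eps\in(0,\frac14]$, $i\in\Z$ and $\ell>0$,
\[
\P\big(i\text{ is $\ell$-contested for }(g,K,\eps)\big)\le C(\eps^2\ell)^{1/4}.
\]
\end{lemma}

\begin{proof}
For integers $t$ and $h\ge1$, let $E_{t,h}$ be the event that both of the sets
\[
A=K\cap\ii{t-2h,t},\qquad A'=K\cap\ii{t+h,t+3h}
\]
contain a candidate. We first bound $\P(E_{t,h})$, and may assume that both sets are nonempty. Put
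\[
M=\max_A(g+S^-),\qquad M'=\max_{A'}(g+S^-),\qquad D=\Delta(t+3h)-\Delta(t-2h).
\]
Suppose that $x\in A$ and $y\in A'$ are candidates. The first condition in \eqref{e:cand}, at $x$, gives $M'\le M$. The second, at $y$, gives for every $z\in A$
\[
(g+S^-)(z)\le(g+S^-)(y)+\Delta(y)-\Delta(z)\le M'+D .
\]
Thus $0\le M-M'\le D$ on $E_{t,h}$. Now write
\[
M-M'=\big[M-S^-(t)\big]-\big[S^-(t+h)-S^-(t)\big]-\big[M'-S^-(t+h)\big].
\]
The three brackets depend on disjoint sets of steps of $S^-$, so they are independent. The middle one is a difference of two independent Gamma variables of shape $h$ and rate less than $1$. By Stirling's formula each of these has density at most $h^{-1/2}$, and hence so does $M-M'$. By \eqref{e:Delta}, $D\ge0$ and $\E D\le110\eps h$. Taking $\lambda=\eps^{1/2}h^{3/4}$ and using Markov's inequality,
\begin{equation}\label{e:block}
\P(E_{t,h})\le\P(0\le M-M'\le\lambda)+\P(D>\lambda)\le\frac\lambda{\sqrt h}+\frac{110\eps h}\lambda=111(\eps^2h)^{1/4}.
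\end{equation}

Suppose now that $i$ is $\ell$-contested, with candidates $x\le i<y$. Choose $h\in\{1,2,4,\dots\}$ with $h\le\max(y-i,i+1-x)<2h$. Then $h\le\ell$. If $y-i\ge h$, then $E_{i,h}$ occurs. Otherwise $i+1-x\ge h$, and $E_{i+1-h,h}$ occurs. Summing \eqref{e:block} over the powers of two $h\le\ell$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}

\begin{proof}
Keep the notation of Section \ref{s:cross}. Let $N$ be the number of $j\in\ii{-m,m-1}$ with $d(w_j,w_{j+1})>n$. By translation invariance, $\E N=2mp_{2n}$.

Let $\delta\in(0,1)$, to be chosen below. For $r\in\ii{1,r_0}$ put $\ell_r=\delta^4r^{-14}m$, so that $(\eps_r^2\ell_r)^{1/4}=2\delta r^{-3}$. Let $Y_r$ be the number of $n$-boundary points in $\ii{-2rm,2rm-1}$ that are $\ell_r$-contested for $(f,K_r,\eps_r)$. Conditioning on $\mathcal F$ fixes $f$ and the boundary points, and leaves the law of $(S^-,S^+)$ unchanged. Lemma \ref{l:tie} therefore gives
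\begin{equation}\label{e:Y}
\E Y_r\le4rm\cdot p_n\cdot C\delta r^{-3}=4C\delta r^{-2}mp_n .
\end{equation}

Suppose that $G_r$ holds. If $j$ is counted by $N$, then $d(u_{z_j},u_{z_{j+1}})>n$, so the gap $\ii{z_j,z_{j+1}-1}$ contains an $n$-boundary point. These gaps are disjoint subsets of $\ii{-2rm,2rm-1}$. Hence at most $4rm/\ell_r$ of them have $z_{j+1}-z_j>\ell_r$. In each of the others the boundary point is $\ell_r$-contested, because $z_j$ and $z_{j+1}$ are candidates by Lemma \ref{l:cross}. Therefore
\[
N\le4\delta^{-4}r^{15}+Y_r\qquad\text{on }G_r .
\]

Let $\tau$ be the least $r\in\ii{1,r_0}$ for which $G_r$ holds. If there is none, put $\tau=r_0+1$; in that case $N\le2m\le512\tau^2$. So in every case
\[
N\le512\,\delta^{-4}\tau^{15}+\sum_{r=1}^{r_0}Y_r .
\]
By Lemma \ref{l:cross}, $\P(\tau>r)\le8e^{-r^3/32}$ for all integers $r\ge1$, and so $\E\tau^{15}\le C$. Taking expectations and using \eqref{e:Y}, we obtain
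\[
2mp_{2n}\le C\delta^{-4}+C\delta\,mp_n,
\]
with $C$ independent of $n$ and $\delta$. Fix $\delta$ so that $C\delta\le\frac14$, and divide by $2m=2n^{2/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS20} M.~Bal\'azs, O.~Busani and T.~Sepp\"al\"ainen. Non-existence of bi-infinite geodesics in the exponential corner growth model. \emph{Forum Math. Sigma} 8 (2020), e46.

\bibitem{BBS21} M.~Bal\'azs, O.~Busani and T.~Sepp\"al\"ainen. Local stationarity in exponential last-passage percolation. \emph{Probab. Theory Related Fields} 180 (2021), 113--162.

\bibitem{BHS22} R.~Basu, C.~Hoffman and A.~Sly. Nonexistence of bigeodesics in planar exponential last passage percolation. \emph{Comm. Math. Phys.} 389 (2022), 1--30. arXiv:1811.04908.

\bibitem{BSS19} R.~Basu, S.~Sarkar and A.~Sly. Coalescence of geodesics in exactly solvable models of last passage percolation. \emph{J. Math. Phys.} 60 (2019), 093301. arXiv:1704.05219.

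\bibitem{CP12} E.~Cator and L.~P.~R. Pimentel. Busemann functions and equilibrium measures in last passage percolation models. \emph{Probab. Theory Related Fields} 154 (2012), 89--125.

\bibitem{CP15} E.~Cator and L.~P.~R. Pimentel. On the local fluctuations of last-passage percolation models. \emph{Stochastic Process. Appl.} 125 (2015), 538--551.

\bibitem{C11} D.~Coupier. Multiple geodesics with the same direction. \emph{Electron. Commun. Probab.} 16 (2011), 517--527.

\bibitem{EJS20} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285, 2020.

\bibitem{FP05} P.~A. Ferrari and L.~P.~R. Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.} 33 (2005), 1235--1254.

\bibitem{GQX26} Y.~Gu, J.~Quastel and T.~Xian. Height function covariance and point-to-line coalescence in the directed landscape. arXiv:2611.33444, 2026.

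\bibitem{KPZ86} M.~Kardar, G.~Parisi and Y.-C. Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986), 889--892.

\bibitem{MVV87} K.~Mulmuley, U.~V. Vazirani and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7 (1987), 105--113.

\bibitem{New95} C.~M. Newman. A surface view of first-passage percolation. In \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, 1017--1023. Birkh\"auser, 1995.

\bibitem{Pim16} L.~P.~R. Pimentel. Duality between coalescence times and exit points in last-passage percolation models. \emph{Ann. Probab.} 44 (2016), 3187--3206.

\bibitem{Rai00} E.~M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082, 2000.

\bibitem{Sep18} T.~Sepp\"al\"ainen. The corner growth model with exponential weights. In \emph{Random Growth Models}, Proc. Sympos. Appl. Math. 75, 133--201. Amer. Math. Soc., 2018.

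\bibitem{Sep20} T.~Sepp\"al\"ainen. Existence, uniqueness and coalescence of directed planar geodesics: proof via the increment-stationary growth process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 1775--1791. arXiv:1812.02689.

\bibitem{SS20} T.~Sepp\"al\"ainen and X.~Shen. Coalescence estimates for the corner growth model with exponential weights. \emph{Electron. J. Probab.} 25 (2020), no.~85. Corrected version: arXiv:1911.03792.

\bibitem{Zha20} L.~Zhang. Optimal exponent for coalescence of finite geodesics in exponential last passage percolation. \emph{Electron. Commun. Probab.} 25 (2020). arXiv:1912.07733.

\bibitem{Zha26} R.~Zhang. Coalescence and the two-point covariance in the directed landscape. arXiv:2611.30085, 2026.

\end{thebibliography}

\end{document}
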